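\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hs}{\mathrm{HS}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\mult}{mult}

\begin{document}
\title[Concentration in the rank metric]{Optimal concentration of Haar measures in the rank metric, with applications to random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60E15, 60B20, 28C10, 46L54}
\keywords{Concentration of measure, Haar measure, rank metric, transportation inequality, Radon transform, free entropy}

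\begin{abstract}
We prove that every function on the orthogonal, unitary or symplectic group of order $n$ that is $1$-Lipschitz for the rank distance has variance $O(\log n)$ under the Haar measure. The general bound known before was $O(n)$. We also bound the Laplace transform, and for the unitary group this bound is optimal at every scale. As an application, conditioning a Haar matrix on any event of probability $e^{-h}$ amounts to a perturbation of expected rank $O(\sqrt{h\log n})$. We deduce the same concentration for Gaussian matrices, and an analogue of Pinsker's inequality for free entropy.
\end{abstract}
\maketitle

\section{Introduction and results}\label{intro}
A function of a matrix may be stable under perturbations of small norm, or under perturbations of small rank. For the first kind, fluctuations under the Haar measure of a classical compact group have been understood since Gromov and Milman \cite{GM}. The second kind includes eigenvalue counts, signatures, and the values of rank minimization problems. Such functions are usually discontinuous. Chatterjee \cite{Ch} used the mixing time of a random walk to show that a function on the unitary group of order $n$ that is $1$-Lipschitz for the rank distance has fluctuations $O(\sqrt{n\log n})$. A martingale argument gives $O(\sqrt n)$. This is the square root of the diameter, and it is the right answer to the analogous question for permutations.

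We show that the answer for the classical groups is $O(\sqrt{\log n})$, and that this cannot be improved for the unitary group. Fluctuations this small are familiar from the number of eigenvalues of a Haar unitary matrix in an arc. They turn out to be a property of the rank metric itself: no Lipschitz function fluctuates more than this count does, up to a constant factor.

We first give a random matrix example (Theorem \ref{example}). Then come the main result (Theorem \ref{main}) and its consequences, an outline of the argument, and a comparison with earlier work. All proofs are in Section \ref{proofs}. The letters $C$ and $c$ denote positive universal constants whose values may change from line to line.

\subsection{A random matrix example}
For a hermitian matrix $H$ of order $n$, let $F_H(x)$ be the fraction of its eigenvalues that are at most $x$, and let $n_-(H)$ be the number of its negative eigenvalues.

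\begin{thm}\label{example}
Let $U$ be a Haar distributed unitary matrix of order $n$.

\textup{(a)} Let $h>0$, and let $E$ be any Borel set with $\pp(U\in E)\ge e^{-h}$. Then $U$ can be coupled with a matrix $V$, whose law is that of $U$ conditioned on $E$, so that
\[
\ee \rank(U-V)\le C\sqrt{h\log (n+1)}.
\]
Under this one coupling, for all hermitian $A,B$ and all $x\in\rr$,
\[
|F_{UAU^*+B}(x)-F_{VAV^*+B}(x)|\le \frac2n\rank(U-V).
\]

\textup{(b)} Let $\mathcal A$ be any nonempty family of pairs of hermitian matrices of order $n$, and let $Z=\max_{(A,B)\in\mathcal A}n_-(UAU^*+B)$. Then $\var(Z)\le C\log(n+1)$, and for all $t\ge0$,
\[
\pp\{|Z-\ee Z|\ge t\}\le 2\exp\Bigl(-\frac{ct^2}{\log(n+1)}\Bigr).
\]
\end{thm}

When $\mathcal A$ is a single pair, $Z$ is the eigenvalue count for which \cite{Ch} gives the variance bound $Cn\log n$. The point of Theorem \ref{example}, however, is that $E$ and $\mathcal A$ are arbitrary. The event $E$ may impose conditions on entries, eigenvectors or anything else, at arbitrarily fine scales. The matrices $A,B$ in part (a) may be chosen after seeing $U$ and $V$, and the size of $\mathcal A$ does not enter part (b).

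\subsection{The main result}
Let $\ff$ be the real numbers, the complex numbers or the quaternions. Let $G_n$ be the group of $n\times n$ matrices over $\ff$ with $U^*U=I$, so that $G_n$ is $O(n)$, $U(n)$ or $Sp(n)$. Let $\mu_n$ be its Haar probability measure. The \emph{rank distance} $\rank(U-V)$ is a bi-invariant metric on $G_n$ of diameter $n$. We write $\Lip(G_n)$ for the set of Borel functions $f:G_n\to\rr$ such that
\[
|f(U)-f(V)|\le\rank(U-V)\qquad\text{for all }U,V\in G_n.
\]
For $t\ge0$, put
\[
L_n(t)=\log\Bigl(e+\frac{n}{1+t}\Bigr).
\]

\begin{thm}\label{main}
Let $U\sim\mu_n$ and $f\in\Lip(G_n)$. For every $\lambda\in\rr$,
\begin{equation}\label{laplace}
\log\ee\, e^{\lambda(f(U)-\ee f(U))}\le C\lambda^2L_n(|\lambda|).
\end{equation}
Consequently $\var(f(U))\le C\log(n+1)$, and for every $t\ge0$,
\begin{equation}\label{tail}
\pp\{|f(U)-\ee f(U)|\ge t\}\le2\exp\Bigl(-\frac{ct^2}{L_n(t)}\Bigr).
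\end{equation}
Conversely, if $G_n=U(n)$ and $|\lambda|\le n$, then there is $f\in\Lip(G_n)$ for which the left side of \eqref{laplace} is at least $c\lambda^2L_n(|\lambda|)$.
\end{thm}

The variance bound is attained, up to a constant, by the number of eigenvalues of a Haar unitary matrix in a half circle \cite{Wi,Me}. For $t=\eps n$, inequality \eqref{tail} gives a probability $e^{-c(\eps)n^2}$, where the earlier methods give $e^{-c(\eps)n}$. Taking $f$ to be the distance to a closed set of measure $1/2$ gives a geometric statement: nearly every element of $G_n$ can be moved into that set by a perturbation of rank $O(\sqrt{\log n})$.

The upper bounds pass to Lipschitz images of $G_n$. For example, the map $U\mapsto U\,\mathrm{diag}(\overline{\det U},1,\dots,1)$ at most doubles distances, so they hold on $SO(n)$ and $SU(n)$. They also pass to products, and they have a dual form. Let $\Ent(\nu\mid\mu)$ denote relative entropy.

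\begin{cor}\label{transport}
Give $G_n^k$ the metric $\sum_{i=1}^k\rank(U_i-V_i)$.

\textup{(a)} Under $\mu_n^{\otimes k}$, every Borel $1$-Lipschitz function satisfies \eqref{laplace} with the right side multiplied by $k$.

\textup{(b)} Let $h>0$, and let $\nu$ be a probability measure with $\Ent(\nu\mid\mu_n^{\otimes k})\le kh$. There is a coupling of $(U_1,\dots,U_k)\sim\mu_n^{\otimes k}$ and $(V_1,\dots,V_k)\sim\nu$ with
\[
\frac1k\sum_{i=1}^k\ee\rank(U_i-V_i)\le C\bigl(hL_n(\sqrt h)\bigr)^{1/2}.
\]
\end{cor}

The same phenomenon occurs for Gaussian matrices, and for matrices with a Gaussian component.

\begin{thm}\label{gauss}
Let $X$ be an $n\times n$ matrix with independent standard real or complex Gaussian entries. Let $Y$ be an independent random matrix of the same size over the same field, possibly constant. Suppose that $\log\ee\, e^{g(Y)-\ee g(Y)}\le s^2\ell^2$ for every $\ell$ and every bounded function $g$ that is $\ell$-Lipschitz for the Hilbert--Schmidt norm. If $f$ is a Borel function on matrices that is $1$-Lipschitz for the rank distance, then for all $\lambda\in\rr$,
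\[
\log\ee\, e^{\lambda(f(X+Y)-\ee f(X+Y))}\le C(1+s^2)\lambda^2\log(n+1).
\]
\end{thm}

This covers rectangular Gaussian matrices, which are blocks of $X$, and the GOE and GUE, which are multiples of $X+X^*$. It applies to $\min_{y\in\mathcal C}\rank(X-y)$ for every nonempty closed set $\mathcal C$. Thus the least rank needed to approximate $X$ within a given error, in any norm, has variance $O(\log n)$. So does the least rank of a matrix that agrees with $X$ on a given set of entries.

Finally, the logarithm in Corollary \ref{transport} is bounded when $h$ is of order $n^2$, so that inequality has a limit in free probability. Let $u=(u_1,\dots,u_k)$ be unitaries in a von Neumann algebra with a faithful normal tracial state $\tau$. Let $\mathcal M(u;n,m)$ be the set of $\mathbf U\in U(n)^k$ such that $|n^{-1}\mathrm{Tr}\,w(\mathbf U)-\tau(w(u))|<1/m$ for all words $w$ of length at most $m$ in the variables and their inverses. The negative of the free entropy of $u$ (see \cite{HP}) is
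\[
\mathcal I(u)=-\inf_m\,\limsup_{n\to\infty}\,n^{-2}\log\mu_n^{\otimes k}(\mathcal M(u;n,m))\in[0,\infty].
\]
Write $\mathrm{rk}(x)$ for the trace of the support projection of $x^*x$.

\begin{cor}\label{free}
Suppose that $0<\mathcal I(u)<\infty$. Then some tracial von Neumann algebra contains a tuple $u'$ with the same $*$-distribution as $u$, and free Haar unitaries $z_1,\dots,z_k$, such that
\[
\sum_{i=1}^k\mathrm{rk}(u_i'-z_i)\le C\Bigl(k\,\mathcal I(u)\log\Bigl(e+\frac{k}{\mathcal I(u)}\Bigr)\Bigr)^{1/2}.
\]
\end{cor}

For classical random variables, $\mathrm{rk}(x-y)$ is the probability that $x\ne y$. Corollary \ref{free} is therefore a free analogue of Pinsker's inequality.

\subsection{Outline of the proofs}
We reveal $U$ one vector at a time. Given that $Uv=w$, the remaining randomness is a Haar element of $G_{n-1}$. The first increment of the resulting martingale is
\[
\phi(v,w)=\ee(f(U)\mid Uv=w)-\ee f(U).
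\]
The Lipschitz condition gives $|\phi|\le1$, and this alone leads to the variance bound $n$. We show that for a well chosen direction $v$, the increment is in fact subgaussian with variance $O(1/n)$. Summing over the dimensions $n,n-1,\dots,1$ produces the logarithm.

The function $\phi$ is a Radon transform of $f$, and its expansion in spherical harmonics has only diagonal terms: $\phi=\sum_d\phi_d$, with $\phi_d$ of degree $d$ in each variable. We control a weighted sum $Q=\sum_dc_d\|\phi_d\|_2^2$, where $c_d$ is roughly $(n/2)^d/d!$, by playing two estimates against each other.

The first estimate bounds $Q$ by the variance accumulated in the first half of the martingale, when the directions are chosen at random. It comes from counting invariant vectors in representations of $G_n$. It shows that $Q\le\max_{m\le n}mb_m$, where $b_m$ is the largest possible value of $\|\phi\|_2^2$ on $G_m$.

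The second estimate is $\sqrt n\,\|\phi_1\|_2\le C+\frac14\sqrt Q$. To get it, we evaluate the harmonic extension of $\phi$, which is still bounded by one, at a random pair of points. The pair is correlated so as to detect $\phi_1$, but it is spread out enough that the terms of higher degree nearly average to zero.

Together the two estimates force $Q\le C$. Hypercontractivity on the sphere then turns this into a subgaussian bound.

\smallskip
{\it Why mixing times do not suffice.} Suppose that $(U,U')$ is one step of a reversible chain with stationary law $\mu_n$, and that $\rank(U-U')\le1$. Then $\|U-U'\|_\hs^2\le4$, whereas $\ee U=0$ and $\|U\|^2_\hs=n$. Testing on the matrix entries shows that the spectral gap is at most $2/n$. So every such chain has relaxation time at least $n/2$, and its Poincar\'e constant cannot account for Theorem \ref{main}.

\subsection{Discussion of earlier work}
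Concentration on the classical groups for the Hilbert--Schmidt distance goes back to \cite{GM}. See \cite{MM,Me} for applications to spectral measures. These results say nothing directly about functions that are only Lipschitz for the rank distance.

The closest earlier work is \cite{Ch}, which studies concentration on $U(n)$ in the rank distance and obtains tails $\exp(-ct^2/(n\log n))$. Its hypothesis is weaker than ours, since it only concerns the mean square change under a random reflection. The martingale method of Maurey \cite{Ma} and Milman and Schechtman \cite[Theorem 7.12]{MS}, applied to the chain $G_1\subset\dots\subset G_n$, gives $\exp(-ct^2/n)$. It was used by Dowerk and Thom \cite{DT} for the trace metric on $U(n)$, and by Carderi and Thom \cite{CT} for the rank metric on finite special linear groups. Bounded differences give the same order for matrices with independent rows; see \cite{GL}. We know of no earlier bound of smaller order that is valid for all Lipschitz functions. For the eigenvalue counts of $UAU^*+B$ in particular, much finer results follow from the local laws of Kargin \cite{Ka} and Bao, Erd\H{o}s and Schnelli \cite{BES}, under assumptions on the spectra.

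Several ingredients are borrowed. The martingale is the one just mentioned, except that we choose its directions. Using hypercontractivity one degree at a time is an idea of Kahn, Kalai and Linial \cite{KKL}. Klartag and Regev \cite{KR} combined it with the spherical Radon transform, and Ellis, Kindler, Lifshitz and Minzer \cite{EKLM} developed it on compact Lie groups. The random pair of points in Lemma \ref{linear} was suggested by second moment computations for undetectable rank one perturbations, as in \cite{MRZ}. The passage from Laplace transforms to couplings is that of Bobkov and G\"otze \cite{BG}. Free transportation inequalities for the quadratic cost were proved by Biane and Voiculescu \cite{BV}, and derived from random matrices by Hiai, Petz and Ueda \cite{HPU}. The new step is the closed pair of estimates in Lemmas \ref{half} and \ref{linear}.

\section{Proofs}\label{proofs}
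We use two standard facts several times. First, for bounded measurable $g$ and probability measures $\mu,\nu$,
\begin{equation}\label{gibbs}
\int g\,d\nu\le\Ent(\nu\mid\mu)+\log\int e^g\,d\mu.
\end{equation}
Second (see \cite[Sections 2.5--2.6]{Ve}), if $\pp\{|Z-a|>t\}\le Ae^{-t^2/s^2}$ for some constants $a,A,s$ and all $t\ge0$, then
\begin{equation}\label{subg}
\log\ee\, e^{\lambda(Z-\ee Z)}\le C_As^2\lambda^2\qquad\text{for all }\lambda\in\rr,
\end{equation}
where $C_A$ depends only on $A$.

\subsection{Proof of Theorem \ref{main}: the upper bounds}
Identify $\ff^n$ with $\rr^N$, where $N=n\dim_\rr\ff\le4n$. Let $S$ be the unit sphere and $\sigma$ its uniform probability measure. The group $G_n$ is a subgroup of $O(N)$ that acts transitively on $S$. Let $K_i\cong G_{n-i}$ be the subgroup that fixes the basis vectors $e_1,\dots,e_i$. Integrals over $K_i$ are taken against its Haar probability measure. By bi-invariance of the metric, if $f\in\Lip(G_n)$ and $W,V\in G_n$, then $k\mapsto f(WkV^*)$ belongs to $\Lip(K_i)=\Lip(G_{n-i})$.

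For $v,w\in S$, choose $V,W\in G_n$ with $Ve_1=v$ and $We_1=w$, and define
\[
\mathcal Rf(v,w)=\int_{K_1}f(WkV^*)\,dk.
\]
This does not depend on the choices, and it is a Borel function of $(v,w)$. It is the average of $f$ over the coset $\{U:Uv=w\}$. For fixed $v$, the vector $Uv$ has law $\sigma$, and $\mathcal Rf(v,w)=\ee(f(U)\mid Uv=w)$.

From now on $f\in\Lip(G_n)$ is \emph{centered}, meaning that $\ee f(U)=0$, and $\phi=\mathcal Rf$.

\begin{lmm}\label{bounded}
We have $|\phi|\le1$ everywhere.
\end{lmm}
\begin{proof}
Let $w\ne w'$ be unit vectors and $u=w-w'$. Then $u^*w+w^*u=|u|^2$, so $u^*w\neq0$, and the matrix $R=I-u(u^*w)^{-1}u^*$ satisfies $R^*R=I$ and $Rw=w'$. Multiplication by $R$ carries the uniform measure on $\{U:Uv=w\}$ to the uniform measure on $\{U:Uv=w'\}$, and $\rank(RU-U)=1$. Hence $|\phi(v,w)-\phi(v,w')|\le1$. Now integrate over $w'$.
\end{proof}

Define
\[
b_m=\sup\{\|\mathcal Rg\|_2^2: g\in\Lip(G_m)\text{ centered}\},
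\]
where the norm is taken for the product of the two uniform measures. By Lemma \ref{bounded}, $b_m\le1$.

Assume for now that $n\ge2$. Let $\hh_d$ be the space of complex valued harmonic polynomials on $\rr^N$ that are homogeneous of degree $d$. We need the following classical facts. The first two can be found in \cite[Chapters 1 and 5]{ABR}.
\begin{enumerate}
\item[(H1)] $L^2(S)$ is the orthogonal sum of the spaces $\hh_d$. Every homogeneous polynomial $q$ of degree $d$ can be written uniquely as $\Pi q+|x|^2q'$, with $\Pi q\in\hh_d$ and $q'$ a polynomial. The linear map $\Pi$ commutes with $O(N)$.
\item[(H2)] For $|x|<1$, the Poisson kernel defines a probability measure $\omega_x$ on $S$ with bounded density, and $\int p\,d\omega_x=p(x)$ for all $p\in\hh_d$.
\item[(H3)] If $p\in\hh_d$ and $T$ is the symmetric tensor with $p(x)=\langle T,x^{\otimes d}\rangle$, then the Euclidean norm of $T$ is given by
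\[
\|T\|^2=r_d\|p\|_{L^2(\sigma)}^2,\qquad r_d=\frac{N(N+2)\cdots(N+2d-2)}{d!}.
\]
\item[(H4)] For real $p\in\hh_d$ and $q\ge2$, we have $\|p\|_{L^q(\sigma)}\le q^{d/2}\|p\|_{L^2(\sigma)}$.
\end{enumerate}
To see the last two, let $Z$ be a standard Gaussian vector in $\rr^N$. The tensor $T$ is traceless, so $p(Z)$ lies in the $d$th Wiener chaos and $\ee|p(Z)|^2=d!\|T\|^2$. Also $\|p(Z)\|_q=\||Z|^d\|_q\|p\|_{L^q(\sigma)}$ and $\ee|Z|^{2d}=d!\,r_d$. This gives (H3). Nelson's inequality \cite{Ne} states that $\|p(Z)\|_q\le(q-1)^{d/2}\|p(Z)\|_2$, and (H4) follows because $\||Z|^d\|_q\ge\||Z|^d\|_2$.

For a unitary representation $\tau$ of $G_n$, put $\widehat f(\tau)=\ee(f(U)\tau(U))$. Let $\rho$ be the representation $\rho(U)p=p\circ U^{-1}$ on $L^2(S)$. Conditioning on $U^{-1}w$ gives
\[
(\widehat f(\rho)p)(w)=\int\phi(v,w)p(v)\,d\sigma(v).
\]
So $\phi$ is the kernel of an operator that preserves each $\hh_d$ and kills the constants. Therefore, in $L^2(S\times S)$,
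\[
\phi=\sum_{d\ge1}\phi_d,\qquad\phi_d\in\hh_d\otimes\hh_d,
\]
and each $\phi_d$ is real. If $\mult_d(\tau)$ denotes the multiplicity of an irreducible representation $\tau$ in $\hh_d$, then
\begin{equation}\label{ad}
a_d:=\|\phi_d\|_2^2=\sum_\tau\mult_d(\tau)\|\widehat f(\tau)\|_\hs^2.
\end{equation}
Set
\[
j=\lceil n/2\rceil,\qquad c_d=\binom{d+j-1}{d}=\frac{j(j+1)\cdots(j+d-1)}{d!},\qquad Q=\sum_{d\ge1}c_da_d.
\]
Note that $1\le j\le n-1$, and that $c_d$ is nondecreasing in $d$. Since $N\le8j$, we also have
\begin{equation}\label{cd}
r_d\le8^dc_d,\qquad c_d\ge\frac{j^d}{d!}\ge\Bigl(\frac n{2d}\Bigr)^d.
\end{equation}
We write $\mathcal W^{K}$ for the vectors in $\mathcal W$ that are fixed by a group $K$.

\begin{lmm}\label{count}
If $\mathcal W$ is a $G_n$-invariant subspace of $\hh_d$, then
\[
\dim\mathcal W^{K_j}\ge c_d\dim\mathcal W^{K_1}.
\]
\end{lmm}
\begin{proof}
Write $x=(x_1,\dots,x_n)$ with $x_i\in\ff$. All polynomials below are polynomials in the real coordinates. Since $K_1$ is transitive on the spheres of $\ff^{n-1}$, a $K_1$-invariant polynomial is a polynomial in $x_1$ and $|x|^2$. So each element of $\mathcal W^{K_1}$ has the form $\Pi[q(x_1)]$, with $q$ homogeneous of degree $d$ on $\ff$. Let $\mathcal Q$ be the space of all such $q$ for which $\Pi[q(x_1)]\in\mathcal W$. Then $\dim\mathcal Q\ge\dim\mathcal W^{K_1}$.

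Take $q\in\mathcal Q$ and a unit vector $t\in\rr^j$. The polynomial $q(t_1x_1+\dots+t_jx_j)$ is obtained from $q(x_1)$ by a real orthogonal matrix, which is an element of $G_n$. It is also $K_j$-invariant. So its image under $\Pi$ lies in $\mathcal W^{K_j}$. By homogeneity the same holds for every $t\in\rr^j$. Expand
\[
q(t_1x_1+\dots+t_jx_j)=\sum_{|\alpha|=d}t^\alpha q_\alpha(x_1,\dots,x_j).
\]
It follows that $\Pi q_\alpha\in\mathcal W^{K_j}$ for each of the $c_d$ multi-indices $\alpha$.

The polynomial $q_\alpha$ is homogeneous of degree $\alpha_i$ in $x_i$, and $q_\alpha(y,\dots,y)=\binom d\alpha q(y)$. Hence the $q_\alpha$ are linearly independent as $q$ runs through a basis of $\mathcal Q$ and $\alpha$ runs through the multi-indices. Finally, $\Pi$ is injective on their span. Indeed, these polynomials do not involve $x_n$, whereas every nonzero multiple of $|x|^2$ does.
\end{proof}

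\begin{lmm}\label{half}
We have $Q\le b_{n-j+1}+\dots+b_n$.
\end{lmm}
\begin{proof}
Let $V\sim\mu_n$ be independent of $U$, and let $W=UV$. Then $W$ and $V$ are independent Haar matrices. Put
\[
F_i(W,V)=\int_{K_i}f(WkV^*)\,dk=\ee\bigl(f(U)\mid V,UVe_1,\dots,UVe_i\bigr).
\]
This is a martingale in $i$, with $F_0=0$. We compute $\ee F_j^2$ in two ways.

Fix $i<j$. Let $k_1,k_2$ be independent Haar elements of $K_i$, independent of $(W,V)$. Replacing $(W,V)$ by $(Wk_1,Vk_2)$ changes neither its law nor the value of $F_i$. Given $(W,V)$, the function $g(k)=f(WkV^*)-F_i(W,V)$ is a centered element of $\Lip(K_i)$, and
\[
F_{i+1}(Wk_1,Vk_2)-F_i(W,V)=\int_{K_{i+1}}g(k_1kk_2^*)\,dk=\mathcal Rg(k_2e_{i+1},k_1e_{i+1}),
\]
where the last transform is taken on $K_i\cong G_{n-i}$. Thus $\ee(F_{i+1}-F_i)^2\le b_{n-i}$. Martingale increments are orthogonal, so
\begin{equation}\label{way1}
\ee F_j^2\le b_{n-j+1}+\dots+b_n.
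\end{equation}

Next, for an irreducible $\tau$ let $m_i(\tau)$ be the dimension of its space of $K_i$-fixed vectors, and let $P_\tau$ be the orthogonal projection onto the $K_j$-fixed vectors. For fixed $V$, the function $U\mapsto F_j(UV,V)$ has Fourier coefficient $\widehat f(\tau)\tau(V)P_\tau\tau(V)^*$ at $\tau$. By Schur's lemma, the projection $\tau(V)P_\tau\tau(V)^*$ has expectation $m_j(\tau)/\dim\tau$ times the identity. Plancherel's formula therefore gives
\begin{equation}\label{way2}
\ee F_j^2=\sum_\tau\dim\tau\;\ee\|\widehat f(\tau)\tau(V)P_\tau\tau(V)^*\|_\hs^2=\sum_\tau m_j(\tau)\|\widehat f(\tau)\|_\hs^2.
\end{equation}
Since $S=G_n/K_1$, Frobenius reciprocity gives $\sum_d\mult_d(\tau)=m_1(\tau)$. By Lemma \ref{count}, $c_dm_1(\tau)\le m_j(\tau)$ whenever $\mult_d(\tau)>0$. Together these imply
\[
\sum_dc_d\mult_d(\tau)\le m_j(\tau).
\]
Comparing \eqref{ad} with \eqref{way2}, we get $Q\le\ee F_j^2$. Now apply \eqref{way1}.
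\end{proof}

In particular $Q$ is finite. The next lemma is the estimate in the opposite direction.

\begin{lmm}\label{linear}
We have $\sqrt{na_1}\le288+\frac14\sqrt Q$.
\end{lmm}
\begin{proof}
We may assume that $a_1>0$. Regard each $\phi_d$ as a polynomial on $\rr^N\times\rr^N$. For $|x|,|y|<1$, fact (H2) and Lemma \ref{bounded} give
\begin{equation}\label{poisson}
\sum_{d\ge1}\phi_d(x,y)=\iint\phi\,d\omega_x\,d\omega_y\le1.
\end{equation}
By (H3), applied in each variable, $\phi_d(x,y)=\langle T_d,x^{\otimes d}\otimes y^{\otimes d}\rangle$ for a real tensor with $\|T_d\|^2=r_d^2a_d$. In particular $\phi_1$ is a real bilinear form. Write its singular value decomposition as
\[
\phi_1(x,y)=\sum_{i=1}^Nt_i\langle x,p_i\rangle\langle y,q_i\rangle,\qquad t_i\ge0,\quad|t|=N\sqrt{a_1},
\]
where $(p_i)$ and $(q_i)$ are orthonormal bases of $\rr^N$.

Let $\eps=1/288$ and $s=\eps t/(\sqrt N|t|)$, so that $|s|^2=\eps^2/N$. Let $\eta_1,\dots,\eta_N$ be independent uniform signs, and set
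\[
\xi=\sum_i\eta_i\sqrt{s_i}\,p_i,\qquad\zeta=\sum_i\eta_i\sqrt{s_i}\,q_i.
\]
Then $|\xi|^2=|\zeta|^2=\sum_is_i\le\eps<1$, and
\begin{equation}\label{degone}
\ee\,\phi_1(\xi,\zeta)=\sum_it_is_i=\eps\sqrt{Na_1}.
\end{equation}

We now bound the other terms. If $(\xi',\zeta')$ is an independent copy of $(\xi,\zeta)$, with signs $\eta_i'$, then $\langle\xi,\xi'\rangle=\langle\zeta,\zeta'\rangle=\sum_is_i\eta_i\eta_i'$. Hence
\[
\|\ee(\xi^{\otimes d}\otimes\zeta^{\otimes d})\|^2=\ee\bigl(\langle\xi,\xi'\rangle^d\langle\zeta,\zeta'\rangle^d\bigr)=\ee\langle s,\eta\rangle^{2d}.
\]
Realize $\eta$ as the vector of signs of a uniform point $\theta\in S$. Then $\ee(\theta\mid\eta)=\gamma\eta$, where $\gamma=\ee|\theta_1|=\ee|Z_1|/\ee|Z|\ge\sqrt{2/(\pi N)}$ for a standard Gaussian vector $Z$. Jensen's inequality and the bound $(2d-1)!!\le2^dd!$ give
\[
\ee\langle s,\eta\rangle^{2d}\le\gamma^{-2d}\,\ee\langle s,\theta\rangle^{2d}=\gamma^{-2d}|s|^{2d}\frac{(2d-1)!!}{d!\,r_d}\le\frac{(\pi\eps^2)^d}{r_d}.
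\]
By the Cauchy--Schwarz inequality and \eqref{cd},
\[
|\ee\,\phi_d(\xi,\zeta)|^2\le r_da_d(\pi\eps^2)^d\le c_da_d(8\pi\eps^2)^d\le Q\,(6\eps)^{2d}.
\]
Evaluate \eqref{poisson} at $(\xi,\zeta)$ and take the expectation, which is a finite average. With \eqref{degone} this yields
\[
\eps\sqrt{Na_1}\le1+\sqrt Q\sum_{d\ge2}(6\eps)^d\le1+72\eps^2\sqrt Q.
\]
Divide by $\eps$ and use $n\le N$.
\end{proof}

\begin{prop}\label{key}
For every $n\ge2$ and every centered $f\in\Lip(G_n)$, we have $Q\le\kappa_0:=3\cdot10^5$.
\end{prop}
\begin{proof}
Let $B_n=\max_{m\le n}mb_m$, which is at most $n$. Since $j\le n-j+1$, Lemma \ref{half} gives $Q\le B_n$. Suppose that $n\ge32$. Then $n/c_2\le8/n\le1/4$, so by Lemma \ref{linear},
\[
n\|\phi\|_2^2=na_1+n\sum_{d\ge2}a_d\le\Bigl(2\cdot288^2+\frac Q8\Bigr)+\frac Q4.
\]
Taking the supremum over $f$, we obtain
\[
nb_n\le2\cdot288^2+\tfrac38B_n.
\]
This also holds for $n<32$, because $b_n\le1$. Apply it to every $m\le n$, and use $B_m\le B_n$, to get $B_n\le2\cdot288^2+\frac38B_n$. Thus $B_n\le\frac{16}5\cdot288^2\le\kappa_0$.
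\end{proof}

We can now choose the direction in which to reveal $U$.

\begin{lmm}\label{direction}
There is a universal constant $\kappa\ge1$ with the following property. For every $n\ge1$ and every centered $f\in\Lip(G_n)$, there is $v\in S$ such that
\[
\log\int e^{\lambda\phi(v,w)}\,d\sigma(w)\le\min\Bigl\{|\lambda|,\frac{\kappa\lambda^2}n\Bigr\}\qquad\text{for all }\lambda\in\rr.
\]
\end{lmm}
\begin{proof}
For every $v$, the function $\psi=\phi(v,\cdot)$ has mean zero and satisfies $|\psi|\le1$. This gives the bound $|\lambda|$. By Hoeffding's lemma it also gives the bound $\lambda^2/2$, which settles the case $n=1$.

Let $n\ge2$. Let $\psi_d$ be the projection of $\psi$ onto $\hh_d$, and put $\psi_{\ge d}=\sum_{l\ge d}\psi_l$. The average of $\|\psi_d\|_2^2$ over $v$ is $a_d$. By Proposition \ref{key}, we can fix $v$ so that $\sum_{d\ge1}c_d\|\psi_d\|_2^2\le\kappa_0$. Since $c_d$ is nondecreasing, \eqref{cd} gives
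\begin{equation}\label{decay}
\|\psi_d\|_2\le\|\psi_{\ge d}\|_2\le\sqrt{\kappa_0}\Bigl(\frac{2d}n\Bigr)^{d/2}\qquad(d\ge1).
\end{equation}

Let $h\ge1$ be an integer, and put $\delta=\sqrt{4eh/n}$. Let $E\subset S$ have measure at least $e^{-h}$, and write $[g]_E$ for the average of a function $g$ over $E$. H\"older's inequality gives $|[g]_E|\le e^{h/q}\|g\|_q$. For $1\le d<h$, take $q=2h/d$ and use (H4) and \eqref{decay}:
\[
|[\psi_d]_E|\le e^{d/2}\Bigl(\frac{2h}d\Bigr)^{d/2}\sqrt{\kappa_0}\Bigl(\frac{2d}n\Bigr)^{d/2}=\sqrt{\kappa_0}\,\delta^d.
\]
For the remaining part, take $q=2$:
\[
|[\psi_{\ge h}]_E|\le e^{h/2}\sqrt{\kappa_0}\Bigl(\frac{2h}n\Bigr)^{h/2}\le\sqrt{\kappa_0}\,\delta^h.
\]
If $\delta\le1/2$, adding these bounds gives $|[\psi]_E|\le2\sqrt{\kappa_0}\,\delta$. If $\delta>1/2$, the same inequality follows from $|\psi|\le1$.

Consequently, each of the two sets $\{\pm\psi>2\sqrt{\kappa_0}\,\delta\}$ has measure less than $e^{-h}$. As this holds for all integers $h\ge1$,
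\[
\sigma\{|\psi|>t\}\le2e\exp\Bigl(-\frac{nt^2}{16e\kappa_0}\Bigr)\qquad\text{for all }t\ge0.
\]
The lemma follows from \eqref{subg}.
\end{proof}

To finish, let $\Lambda_n(\lambda)$ be the supremum of $\log\ee\, e^{\lambda f(U)}$ over centered $f\in\Lip(G_n)$, and let $\Lambda_0=0$. Given $f$, take $v$ as in Lemma \ref{direction}. Conditionally on $Uv=w$, the variable $f(U)-\phi(v,w)$ is a centered Lipschitz function of a Haar element of $G_{n-1}$. Hence
\[
\ee\, e^{\lambda f(U)}\le e^{\Lambda_{n-1}(\lambda)}\int e^{\lambda\phi(v,w)}\,d\sigma(w),
\]
so $\Lambda_n(\lambda)\le\Lambda_{n-1}(\lambda)+\min\{|\lambda|,\kappa\lambda^2/n\}$. By induction,
\[
\Lambda_n(\lambda)\le\kappa\lambda^2\sum_{m=1}^n\frac1{\max\{m,|\lambda|\}}\le3\kappa\lambda^2\sum_{m=1}^n\frac1{m+1+|\lambda|}\le3\kappa\lambda^2L_n(|\lambda|).
\]
This is \eqref{laplace}. Letting $\lambda\to0$ gives the variance bound.

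For the tail bound, observe that
\begin{equation}\label{slow}
L_n(t/D)\le L_n(t)+\log D\qquad(D\ge1).
\end{equation}
Put $L=L_n(t)\ge1$ and $\lambda=t/(DL)$, where $D\ge1$ is a universal constant with $3\kappa(2+\log D)\le D/2$. By \eqref{slow}, $L_n(\lambda)\le(2+\log D)L$. Markov's inequality gives
\[
\pp\{f(U)\ge t\}\le\exp\bigl(-\lambda t+3\kappa\lambda^2L_n(\lambda)\bigr)\le\exp\Bigl(-\frac{t^2}{2DL}\Bigr).
\]
The same applies to $-f$, and \eqref{tail} follows. \qed

\subsection{Proof of Theorem \ref{main}: the lower bound}
Let $G_n=U(n)$. Replacing $f$ by $-f$ if necessary, we may assume that $0<\lambda\le n$.

For a closed arc $J$ other than the whole circle, let $f_J(U)$ be the number of eigenvalues of $U$ in $J$. Then $f_J\in\Lip(U(n))$. To see this, given $U$ and $V$, apply a Cayley transform whose pole lies outside $J$ and both spectra. This produces hermitian matrices whose difference has the same rank as $U-V$. By interlacing, each hermitian perturbation of rank one changes the number of eigenvalues in an interval by at most one.

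The eigenangles $\theta_1,\dots,\theta_n$ of a Haar unitary matrix, in random order, have a law $\nu_0$ with density proportional to $\prod_{i\ne l}|\sin((\theta_i-\theta_l)/2)|$. They form a determinantal process whose one point intensity is $n/2\pi$ and whose two point intensity is at most $(n/2\pi)^2$; see \cite[Chapter 3]{Me}. Set
\[
M=\Bigl\lfloor\frac n{\max\{1,\lambda\}}\Bigr\rfloor,\qquad\chi(\theta)=\sum_{k=1}^M\frac{\cos k\theta}k,\qquad\ell=\chi(0),\qquad s=\frac\lambda{8\pi n}.
\]
Then $1\le M\le n$ and $|s\chi'|\le sM\le1/(8\pi)$. So $T_\pm(\theta)=\theta\pm s\chi(\theta)$ are diffeomorphisms of the circle. Let $\nu_\pm$ be the law of $(T_\pm\theta_1,\dots,T_\pm\theta_n)$.

Write $x_{il}=(\theta_i-\theta_l)/2$ and $y_{il}=s(\chi(\theta_i)-\chi(\theta_l))/2$. By a change of variables,
\[
\Ent(\nu_\pm\mid\nu_0)=-\ee\sum_i\log(1\pm s\chi'(\theta_i))-\ee\sum_{i\ne l}\log\Bigl|\frac{\sin(x_{il}\pm y_{il})}{\sin x_{il}}\Bigr|.
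\]
The distance from $\theta_i$ to $\theta_l$ on the circle is at most $\pi|\sin x_{il}|$, so $|y_{il}|\le|\sin x_{il}|/16$. Add the two entropies, both of which are nonnegative. Use the identity $\sin(x+y)\sin(x-y)=\sin^2x-\sin^2y$, and the inequality $-\log(1-z)\le2z$ for $0\le z\le1/2$. This gives
\[
\Ent(\nu_+\mid\nu_0)\le2s^2\,\ee\sum_i\chi'(\theta_i)^2+2s^2\,\ee\sum_{i\ne l}\frac{(\chi(\theta_i)-\chi(\theta_l))^2}{4\sin^2x_{il}}.
\]
By Parseval's identity,
\[
\frac1{2\pi}\int(\chi')^2=\frac M2,\qquad\frac1{4\pi^2}\iint\frac{(\chi(\theta)-\chi(\theta'))^2}{4\sin^2((\theta-\theta')/2)}\,d\theta\,d\theta'=\sum_{k\in\mathbb Z}|k||\widehat\chi(k)|^2=\frac\ell2.
\]
Therefore $\Ent(\nu_+\mid\nu_0)\le s^2(nM+n^2\ell)\le2s^2n^2\ell$.

Let $J=T_+([0,\pi])$. Under $\nu_+$, the mean number of points in $J$ is $n/2$. Since $\chi(\pi)<0$, the length of $J$ is at most $\pi-s\ell$. So under $\nu_0$ the mean is at most $n/2-ns\ell/(2\pi)$. By \eqref{gibbs},
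\[
\log\ee\, e^{\lambda(f_J(U)-\ee f_J(U))}\ge\frac{\lambda ns\ell}{2\pi}-2s^2n^2\ell=\frac{\lambda^2\ell}{32\pi^2}.
\]
Finally, $L_n(\lambda)\le\log(e+M+1)\le2+\log M\le3\ell$. \qed

\subsection{Proofs of Corollary \ref{transport} and Theorem \ref{example}}
Averaging a $1$-Lipschitz function on $G_n^k$ over some of its variables leaves a $1$-Lipschitz function of the others. So part (a) of Corollary \ref{transport} follows by applying \eqref{laplace} to one variable at a time.

For part (b), write $\mu=\mu_n^{\otimes k}$ and let $\Delta$ be the metric on $G_n^k$. It is lower semicontinuous in the usual topology. By Kantorovich duality \cite[Theorem 1.3]{Vi}, the minimum of $\ee\Delta$ over couplings is attained. It equals the supremum of $\int g_1\,d\nu-\int g_2\,d\mu$ over continuous $g_1,g_2$ with $g_1(x)-g_2(y)\le\Delta(x,y)$. Given such a pair, put $f(x)=\min_y(g_2(y)+\Delta(x,y))$. This function is $1$-Lipschitz for $\Delta$ and satisfies $g_1\le f\le g_2$. By compactness it is lower semicontinuous, hence Borel. By \eqref{gibbs} and part (a), for every $\lambda>0$,
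\[
\int g_1\,d\nu-\int g_2\,d\mu\le\int f\,d\nu-\int f\,d\mu\le\frac{kh}\lambda+Ck\lambda L_n(\lambda).
\]
Take $\lambda=\sqrt{h/L}$ with $L=L_n(\sqrt h)$. Then $L_n(\lambda)\le2L$ by \eqref{slow}, and part (b) follows.

We turn to Theorem \ref{example}. The Haar measure conditioned on $E$ has relative entropy $-\log\mu_n(E)\le h$, and $L_n\le C\log(n+1)$. So the coupling in part (a) is the case $k=1$ of Corollary \ref{transport}(b). For hermitian $H,H'$ we have $\|F_H-F_{H'}\|_\infty\le\rank(H-H')/n$ by \cite[Lemma 2.2]{Ba}. Since
\[
UAU^*-VAV^*=(U-V)AU^*+VA(U-V)^*
\]
has rank at most $2\rank(U-V)$, the second claim of part (a) follows. The same inequality shows that $Z/2$ in part (b) is $1$-Lipschitz as a function of $U$. It is a supremum of lower semicontinuous functions, hence Borel, and Theorem \ref{main} applies. \qed

\subsection{Proof of Theorem \ref{gauss}}
First let $Y=0$. We compare $X$ with a corner of a much larger Haar matrix. Let $\beta=1$ in the real case and $\beta=2$ in the complex case. The density of $X$ is proportional to $p(x)=\exp(-\beta\|x\|_\hs^2/2)$. Let $m=100n^4$, and let $T$ be $\sqrt m$ times the upper left $n\times n$ block of a Haar element of $G_m$. The density of $T$ is proportional to
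\[
q(x)=\det(I-x^*x/m)^\alpha\,1_{\{x^*x<mI\}},\qquad\alpha=\frac\beta2(m-2n+1)-1;
\]
see \cite[Chapter 7]{Ea} for the real case and \cite{Co} for the complex case. Note that $\beta(m-3n)/2\le\alpha\le\beta m/2$.

Since $\log(1-y)\le-y$, we have $q(x)\le\exp(-\alpha\|x\|_\hs^2/m)$, and so
\[
\int q\le(1-3n/m)^{-\beta n^2/2}\int p\le2\int p.
\]
Let $\Omega=\{x:\|x\|_\hs^2\le10n^2\}$. On this set, the inequality $\log(1-y)\ge-y-y^2$ for $0\le y\le1/2$ gives
\[
\log q(x)\ge\log p(x)-\frac{\beta\|x\|_\hs^4}{2m}\ge\log p(x)-1.
\]
Thus $\pp(X\in E\cap\Omega)\le2e\,\pp(T\in E)$ for every Borel set $E$. Also $\ee\exp(\beta\|X\|_\hs^2/4)=2^{\beta n^2/2}$, so $\pp(X\notin\Omega)\le e^{-2n^2}$.

Passing to a block does not increase ranks, so Theorem \ref{main} applies to $f(T)$. With $a=\ee f(T)$ we get
\[
\pp\{|f(X)-a|\ge t\}\le4e\exp\Bigl(-\frac{ct^2}{\log(e+m)}\Bigr)+e^{-2n^2}.
\]
The left side vanishes for $t>n$, because the oscillation of $f$ is at most $n$. So for all $t\ge0$ it is at most $C\exp(-ct^2/\log(n+1))$. By \eqref{subg}, there is a universal constant $C_1$ such that
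\begin{equation}\label{gausslap}
\log\ee\, e^{\lambda(f(X)-\ee f(X))}\le C_1\lambda^2\log(n+1).
\end{equation}

For general $Y$, let $g(y)=\ee f(X+y)$. Inequality \eqref{gausslap} applies to each translate $f(\cdot+y)$. The law of $X+y'$ has relative entropy $\beta\|y-y'\|_\hs^2/2$ with respect to the law of $X+y$. So \eqref{gibbs} gives
\[
\lambda(g(y')-g(y))\le\|y-y'\|_\hs^2+C_1\lambda^2\log(n+1)\qquad\text{for all }\lambda.
\]
Optimizing over $\lambda$ shows that the bounded function $g$ is Lipschitz for the Hilbert--Schmidt norm, with constant $2\sqrt{C_1\log(n+1)}$. Now apply \eqref{gausslap} conditionally on $Y$, and then apply the hypothesis on $Y$ to $\lambda g$. This bounds the logarithm of the Laplace transform by $C_1(1+4s^2)\lambda^2\log(n+1)$. \qed

\subsection{Proof of Corollary \ref{free}}
Let $z$ be a $k$-tuple of free Haar unitaries. By Voiculescu's asymptotic freeness theorem \cite{Vo}, $\mu_n^{\otimes k}(\mathcal M(z;n,m))\to1$ as $n\to\infty$, for each $m$. Put $\eps_m=\mathcal I(u)+1/m$. For each $m$ we can choose $n=n_m\ge m$ such that
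\[
\mu_n^{\otimes k}(\mathcal M(u;n,m))\ge e^{-\eps_mn^2},\qquad\mu_n^{\otimes k}(\mathcal M(z;n,m))\ge\tfrac12.
\]
Apply Corollary \ref{transport}(b) to the measure $\mu_n^{\otimes k}$ conditioned on the first of these sets, with $h=\eps_mn^2/k$. In the resulting coupling, the Haar tuple lies in the second set with probability at least $1/2$. So there are tuples $(V_{m,i})_i\in\mathcal M(u;n_m,m)$ and $(U_{m,i})_i\in\mathcal M(z;n_m,m)$ with
\begin{equation}\label{micro}
\frac1{n_m}\sum_{i=1}^k\rank(V_{m,i}-U_{m,i})\le C\bigl(k\eps_m\log(e+k/\eps_m)\bigr)^{1/2}.
\end{equation}

Form the tracial ultraproduct of the algebras of $n_m\times n_m$ matrices along a nonprincipal ultrafilter. The sequences $(V_{m,i})_m$ define a tuple $u'$ with the $*$-distribution of $u$. The sequences $(U_{m,i})_m$ define free Haar unitaries, which we again call $z_i$. The orthogonal projections onto $\ker(V_{m,i}-U_{m,i})$ define a projection $p_i$ with $(u_i'-z_i)p_i=0$. Hence $\mathrm{rk}(u_i'-z_i)\le1-\tau(p_i)$, and the right side is the limit of $\rank(V_{m,i}-U_{m,i})/n_m$ along the ultrafilter. Passing to the limit in \eqref{micro} completes the proof. \qed

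\end{document}
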